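\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ob}{\overline{\mathcal{O}}}
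\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Jo}{\mathbf{J}^{\vee,\circ}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Geometric quadratic Chabauty via finite differences]{Geometric Quadratic Chabauty over Number Fields via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11D45, 14G05}
\keywords{Rational points, geometric quadratic Chabauty, theorem of the square, finite differences}

\begin{abstract}
We give a short proof of the theorem of \v{C}oupek, Lilienfeldt, Xiao and Yao that bounds the number of rational points on a curve over a number field by geometric quadratic Chabauty. The biextension formulas, formal groups and blow-ups of the original argument are replaced by Newton's interpolation formula and one congruence, which comes from the theorem of the square. The resulting bounds are the same as theirs.
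\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Fix a number field $K$ of degree $d$ and a smooth projective geometrically connected curve $C/K$ of genus $g\ge 2$, with Jacobian $J$. Write
\begin{itemize}
\item $r$ for the rank of $J(K)$,
\item $\rho$ for the rank of the N\'eron--Severi group $\NS_{J/K}(K)$, and
\item $\delta$ for the rank of $\oh_K^\times$.
\end{itemize}
Let $p$ be a prime of good reduction whose ramification indices in $K$ are less than $p-1$. The subject of this article is a new proof of the following result.

\begin{theorem}[\v{C}oupek--Lilienfeldt--Xiao--Yao]\label{thm:intro}
Put $N:=r+\delta(\rho-1)$ and suppose that
\begin{equation}\label{eq:cc}
N\le (g+\rho-2)d.
\end{equation}
Let $R$ be the $p$-adic completion of the polynomial ring over $\Z_p$ in $N$ variables. The set $C(K)$ is a finite disjoint union of residue classes $\UU(\oh_K)_u$. To each of them is attached an ideal $I_{\UU,u}\subset R$, explicitly computable modulo $p$, such that
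\[
|\UU(\oh_K)_u|\le \dim_{\F_p}\big((R/I_{\UU,u})\otimes\F_p\big).
\]
In particular, if all these dimensions are finite, then $C(K)$ is finite and $|C(K)|$ is at most their sum.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CLXY} in its precise form \cite[Theorem 4.11 and Corollary 6.3]{CLXY}. The strength of such a statement depends on the ideals. We therefore also prove that the ideals constructed here are those of \cite{CLXY}, up to an automorphism of $R$ (Proposition \ref{prop:compare}).
\end{remark}

\subsection{Earlier work}

\subsubsection{Linear and quadratic Chabauty}
Over $\Q$, the method of Chabauty \cite{Cha} and Coleman \cite{Col} applies when $r<g$. Working within Kim's program \cite{Kim}, Balakrishnan and Dogra \cite{BD} reached the range $r<g+\rho-1$. Versions over number fields that use all primes above $p$ are due to Siksek \cite{Sik}, Dogra \cite{Dog}, and Balakrishnan, Besser, Bianchi and M\"uller \cite{BBBM}. Besser, M\"uller and Srinivasan \cite{BMS} derive quadratic Chabauty from $p$-adic metrics on line bundles over $J$, which they construct by Vologodsky integration.

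\subsubsection{The geometric method}
Edixhoven and Lido \cite{EL} lift a curve over $\Q$ to a $\G_m^{\rho-1}$-torsor $\TT$ over the N\'eron model of $J$, and intersect it with the $p$-adic closure of $\TT(\Z)$. To parametrize this closure, they build integral points from the two partial group laws of the Poincar\'e biextension. They then interpolate both laws, using the formal logarithm and exponential of a group scheme over a base of positive dimension. The proof in \cite{CLXY} follows the same plan. It adds the action of the units of $K$, and a correction by roots of unity that keeps the points in one residue disk.

\subsubsection{Later treatments}
Over $\Q$, Duque-Rosero, Hashimoto and Spelier \cite{DRHS} develop \cite[\S 9.3]{EL} and move the computation to a trivial biextension by means of Coleman--Gross heights. Hashimoto, Lido, Lombardo, Mascot and Parent \cite{HLLMP} compute with bilinear combinations in the biextension to treat modular curves without equations.

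\subsection{Overview of the proof}

We keep the torsor of \cite{EL,CLXY}, but regard it as a list of $\rho-1$ line bundles. Let $L$ be one of them. The points of $J(K)$ in a residue disk form a family $x_n=x_0+\sum n_ia_i$ with $n\in\Z^r$. Divide a generator of the $\oh_K$-module $x_n^*L$ by the value of a fixed local section of $L$, and let $\ell(n)$ be the $p$-adic logarithm of the quotient. It is well defined modulo logarithms of global units. For a suitable local section, it vanishes in this sense whenever $x_n$ lies on the curve.

The task is to express $\ell(n)$ and the coordinates of $x_n$ as convergent power series in $n$. By Newton's formula, it is enough that their $k$-th differences be divisible by $\pi^k$ for $k\ge3$, where $\pi$ is a uniformizer above $p$. For the coordinates, this holds because translation by $a_i$ is the identity modulo $\pi$. For $\ell$, the theorem of the square shows that each second difference is the logarithm of a rational function on $J$. The main observation is that this function is \emph{constant modulo $\pi^2$}. Each further difference then gains a factor $\pi$.

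Newton's formula holds in any abelian group, so we can work modulo units throughout. The generators of the modules $x_n^*L$ may thus be chosen independently of one another. This is why no partial group laws are needed.

\begin{remark}
The interpolation of iterates by estimating a difference operator is taken from Poonen \cite{Poo}, who builds on work of Skolem, Mahler, Lech, Bell, Ghioca and Tucker. The function $\ell$ is an analogue of the logarithm of an elliptic divisibility sequence, and the formula for its second differences is an analogue of the addition formula for the sigma function; see \cite{MT,Sil}. Logarithmic coordinates on the fibers of $\TT$ appear in \cite[\S 9.3]{EL} and \cite{DRHS}. Over $\Q$, the linear and quadratic shape of the equations modulo $p$ is part of \cite[Theorem 4.12]{EL}. The contribution of this article is the argument of Section \ref{s:interp}, which takes the place of \cite[\S 5]{CLXY}.
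\end{remark}

\subsection{Outline}
Section \ref{s:torsor} constructs the line bundles. Section \ref{s:main} states the interpolation theorem and the precise bound, which are proved in Sections \ref{s:interp} and \ref{s:count}. This completes the proof of Theorem \ref{thm:intro}. Section \ref{s:compare} identifies our ideals with those of \cite{CLXY}, and Section \ref{s:discussion} comments on the hypotheses. No result of \cite{CLXY} is used.

\subsection{Notation}
We may assume that $C(K)$ is not empty.
\begin{itemize}
\item $j_b:C\to J$ is the Abel--Jacobi embedding for a fixed $b\in C(K)$.
\item $\CC$ is a regular proper model of $C$ over $\oh_K$, with smooth locus $\CC^{\sm}$.
\item $\J$ and $\J^\vee$ are the N\'eron models of $J$ and its dual $J^\vee$. Morphisms extended by the N\'eron property, such as $j_b:\CC^{\sm}\to\J$, keep their names.
\item $\Jo$ is the fiberwise identity component of $\J^\vee$, and $m$ is the least positive integer killing all geometric component groups of $\J^\vee$.
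\item $P_K$ is the Poincar\'e bundle on $J\times J^\vee$, and $h$ is the class number of $K$.
\item $\tau_a$ is translation by $a\in\J(\oh_K)$. For a line bundle $L$ on $\J$ we put $\nabla_aL:=\tau_a^*L\otimes L^{-1}$. The same formula defines $\nabla_a$ on nowhere vanishing sections and on invertible functions.
\end{itemize}

\section{The Poincar\'e bundle and the torsor $\TT$}\label{s:torsor}

The objects in this section are those of \cite[\S 2]{EL} and \cite[\S\S 2--3]{CLXY}. We need only identities between isomorphism classes of line bundles, and these have short proofs.

\subsection{Extension over $\oh_K$}

\begin{lemma}\label{lem:vertical}
Let $Y\to X$ be a smooth surjective morphism with geometrically connected fibers between smooth $\oh_K$-schemes of finite type. A line bundle on $Y$ that is trivial on $Y_K$ is a pull-back from $X$. If it is also trivial along a section of $Y\to X$, then it is trivial.
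\end{lemma}

\begin{proof}
Since $Y$ is regular, the bundle comes from a divisor supported in finitely many closed fibers $Y_\fq$. These fibers are smooth, so the prime divisors they contain are their connected components. The map $Y_\fq\to X_\fq$ is open and surjective with connected fibers. Hence every component of $Y_\fq$ is the pull-back of a component of $X_\fq$. This proves the first claim, and the second follows by restricting to the section.
\end{proof}

\begin{lemma}\label{lem:poincare}
Up to isomorphism, $P_K$ has a unique extension to a line bundle $\PP$ on $\J\times\Jo$ that is trivial on $\J\times 0$. For every $\oh_K$-scheme $Z$, the pairing
\[
\J(Z)\times\Jo(Z)\longrightarrow\Pic(Z),\qquad \langle x,y\rangle:=[(x,y)^*\PP],
\]
is biadditive.
\end{lemma}

\begin{proof}
By regularity, $P_K$ has some extension. Divide it by the pull-back of its restriction to $\J\times0$ to obtain $\PP$. Uniqueness follows from Lemma \ref{lem:vertical}. For biadditivity it suffices to treat the universal classes
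\[
\langle x+x',y\rangle-\langle x,y\rangle-\langle x',y\rangle
\quad\text{and}\quad
\langle x,y+y'\rangle-\langle x,y\rangle-\langle x,y'\rangle
\]
on $\J^2\times\Jo$ and $\J\times(\Jo)^2$. They vanish over $K$ by the theorem of the cube \cite[\S 10]{Mum}. They also vanish along $y=0$ and $y=y'=0$ respectively, so they are zero by Lemma \ref{lem:vertical}.
\end{proof}

\subsection{The line bundles}

The symmetric homomorphisms $f:J\to J^\vee$ over $K$ form a free abelian group isomorphic to $\NS_{J/K}(K)$. On this group, the homomorphism $f\mapsto\deg j_b^*\langle\id,f\rangle$ is nonzero, as one sees from a polarization. Let $f_1,\dots,f_{\rho-1}$ be a basis of its kernel. The map $j_b^*:J^\vee(K)\to\Pic^0(C)$ is an isomorphism \cite[Lemma 6.9]{Mil}. Hence there is a unique $c_l\in J^\vee(K)$ with $j_b^*\langle\id,f_l+c_l\rangle=0$ in $\Pic(C)$.

\begin{definition}
For $1\le l\le\rho-1$, put
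\[
\beta_l:=m(f_l+c_l):\J\to\Jo,\qquad L_l:=(\id,h\beta_l)^*\PP.
\]
Let $\TT$ be the $\G_m^{\rho-1}$-torsor over $\J$ whose points above $x$ are the tuples of generators of $x^*L_1,\dots,x^*L_{\rho-1}$.
\end{definition}

Call an open subscheme $\UU\subset\CC^{\sm}$ \emph{admissible} if each of its fibers over $\oh_K$ is a connected component of the corresponding fiber of $\CC^{\sm}$ and is geometrically connected. There are finitely many such $\UU$. We have $C(K)=\CC^{\sm}(\oh_K)$, because $\CC$ is proper and regular \cite[\S 3.1]{BLR}. A connected scheme with a rational point over a field is geometrically connected. Therefore
\begin{equation}\label{eq:cover}
C(K)=\coprod_{\UU\text{ admissible}}\UU(\oh_K).
\end{equation}

\begin{proposition}\label{prop:trivial}
The following line bundles are trivial:
\begin{enumerate}
\item $x^*L_l$ on $\Spec\oh_K$, for $x\in\J(\oh_K)$;
\item $j_b^*L_l$ on $\UU$, for $\UU$ admissible;
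\item $\nabla_a\nabla_{a'}L_l$ on $\J$, for $a,a'\in\J(\oh_K)$ (theorem of the square).
\end{enumerate}
\end{proposition}

\begin{proof}
The class of $L_l$ is $h\langle\id,\beta_l\rangle$, and $h$ kills $\Pic(\oh_K)$. So it suffices to see that, with $\langle\id,\beta_l\rangle$ in place of $L_l$, each of the three classes comes from $\Pic(\oh_K)$. This is clear in (1). In (2) the class is trivial on $C$, and Lemma \ref{lem:vertical} applies to $\UU\to\Spec\oh_K$. In (3) we have $\tau_a^*\langle\id,\beta_l\rangle=\langle\id+a,\beta_l+mf_l(a)\rangle$, so by biadditivity the class is $\langle a,mf_l(a')\rangle+\langle a',mf_l(a)\rangle$.
\end{proof}

For each admissible $\UU$, fix generators $\sigma_l$ of $j_b^*L_l$ on $\UU$. Together they form a lift $\tilde j_b:\UU\to\TT$ of $j_b$.

\section{The main theorem}\label{s:main}

\begin{assumption}\label{ass:p}
For every prime $\fp$ of $K$ above $p$,
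\begin{itemize}
\item[(a)] the model $\CC$ is smooth over $\fp$, and
\item[(b)] the ramification index $e_\fp$ is less than $p-1$.
\end{itemize}
\end{assumption}

In particular $p$ is odd. The further condition in \cite[Assumption 4.1]{CLXY}, that $K$ contain no primitive $p$-th root of unity, follows from (b).

\begin{notation}\hfill
\begin{itemize}
\item Put $\oh:=\oh_K\otimes\Z_p=\prod_{\fp\mid p}\oh_{K,\fp}$. Choose $\pi\in\oh$ that is a uniformizer in each factor, and put $\ob:=\oh/\pi\oh$. For $x\in X(\ob)$, we write $X(\oh_K)_x$ and $X(\oh)_x$ for the sets of points reducing to $x$.
\item Put $\eta:=\min_\fp\big(\frac1{e_\fp}-\frac1{p-1}\big)>0$. Since $\ord_p(k!)\le\frac{k-1}{p-1}$, in each factor of $\oh$ we have
\begin{equation}\label{eq:val}
\ord_p(\pi^{k-1}/k!)\ge(k-1)\eta\qquad(k\ge1).
\end{equation}
\item Let $\log:\oh^\times\to\pi\oh$ be the $p$-adic logarithm, which kills roots of unity. By (b), it restricts to an isomorphism $1+\pi^k\oh\to\pi^k\oh$ for each $k\ge1$, with inverse $\exp$.
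\item Let $\varepsilon_1,\dots,\varepsilon_\delta$ be fundamental units of $K$, and put $\Lambda:=\sum_k\Z_p\log\varepsilon_k$. This module contains $\log\oh_K^\times$.
\item Under Assumption \ref{ass:p}, reduction modulo $\fp$ is injective on the torsion of $J(K)$ \cite[Appendix]{Kat}. So the kernel of $\J(\oh_K)\to\J(\ob)$ is free of rank $r$. Let $a_1,\dots,a_r$ be a basis.
\end{itemize}
\end{notation}

\subsection{Equations in a residue disk}

Fix an admissible $\UU$ and a point $u\in\UU(\ob)$, and put $t:=\tilde j_b(u)$. If $\TT(\oh_K)_t$ is empty, then so is $\UU(\oh_K)_u$, and we set $I_{\UU,u}:=R$. Otherwise choose $\tilde t\in\TT(\oh_K)_t$, with image $x_0\in\J(\oh_K)$. The points of $\J(\oh_K)_{j_b(u)}$ are
\[
x_n:=x_0+n_1a_1+\dots+n_ra_r,\qquad n\in\Z^r.
\]

Let $S$ be the product over $\fp\mid p$ of the local rings of $\J_\oh$ at the components of $j_b(u)$. Its elements can be evaluated at every $x_n$, with values in $\oh$. By (a), $\J_\oh$ is an abelian scheme and $j_b:\UU_\oh=\CC_\oh\to\J_\oh$ is a closed immersion of smooth $\oh$-schemes. We may therefore choose
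\begin{itemize}
\item $\varphi_1,\dots,\varphi_g\in S$ such that $\pi,\varphi_1,\dots,\varphi_g$ is a regular system of parameters in each factor, and $\varphi_1,\dots,\varphi_{g-1}$ generate the ideal of the curve;
\item generators $s_l$ of $L_l$ over $S$ that restrict to $\sigma_l$ on the curve.
\end{itemize}
By Proposition \ref{prop:trivial}(1), each $\oh_K$-module $x_n^*L_l$ has a generator. Choose one arbitrarily, call it $\xi_l(n)$, and put
\[
v_l(n):=\frac{\xi_l(n)}{s_l(x_n)}\in\oh^\times,\qquad \ell_l(n):=\log v_l(n)\in\pi\oh.
\]

\begin{lemma}\label{lem:equations}
If $Q\in\UU(\oh_K)_u$ and $j_b(Q)=x_n$, then $\varphi_k(x_n)=0$ for $k<g$, and $\ell_l(n)\in\Lambda$ for all $l$.
\end{lemma}

\begin{proof}
The first claim holds because $x_n$ lies on the curve. For the second, $s_l(x_n)=\sigma_l(Q)$ generates $x_n^*L_l$ over $\oh_K$, so $v_l(n)\in\oh_K^\times$.
\end{proof}

\subsection{The interpolation theorem and the bound}

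Write $z=(z_1,\dots,z_r)$, and let $\oh\langle z\rangle$ be the $p$-adic completion of $\oh[z]$.

\begin{theorem}\label{thm:interp}
The series $F_1,\dots,F_g$ and $H_1,\dots,H_{\rho-1}$ given by \eqref{eq:F} and \eqref{eq:H} below lie in $\oh\langle z\rangle$. For all $n\in\Z^r$ they satisfy
\[
\varphi_k(x_n)=\pi F_k(n),\qquad \ell_l(n)\equiv\pi H_l(n)\pmod\Lambda.
\]
\end{theorem}

\begin{definition}\label{def:ideal}
Write $R=\Z_p\langle z,w\rangle$, where $w=(w_{k,l})$ with $1\le k\le\delta$ and $1\le l\le\rho-1$. Put
\[
G_l:=H_l(z)+\sum_{k=1}^{\delta}w_{k,l}\,\frac{\log\varepsilon_k}{\pi}\ \in\ \oh\otimes_{\Z_p}R.
\]
Let $I_{\UU,u}\subset R$ be the ideal generated by the $(g+\rho-2)d$ coordinates of
\[
F_1,\dots,F_{g-1},\ G_1,\dots,G_{\rho-1}
\]
in a $\Z_p$-basis of $\oh$. Put $\overline A_{\UU,u}:=(R/I_{\UU,u})\otimes\F_p$.
\end{definition}

\begin{theorem}\label{thm:main}
If $\overline A_{\UU,u}$ has finite dimension over $\F_p$, then $|\UU(\oh_K)_u|\le\dim_{\F_p}\overline A_{\UU,u}$.
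\end{theorem}

\section{Interpolation by finite differences}\label{s:interp}

This section proves Theorem \ref{thm:interp}.

\subsection{Newton's formula}

Let $\ee_1,\dots,\ee_r$ be the standard basis of $\Z^r$. For a function $\psi$ from $\Z^r$ to an abelian group, put $\Delta_i\psi(n):=\psi(n+\ee_i)-\psi(n)$. For $\nu\in\N^r$ we write $|\nu|=\sum\nu_i$, $\Delta^\nu=\prod\Delta_i^{\nu_i}$ and $\binom z\nu=\prod\binom{z_i}{\nu_i}$. If $\Delta^\nu\psi=0$ whenever $|\nu|=k$, then
\begin{equation}\label{eq:newton}
\psi(n)=\Big(\prod_i(1+\Delta_i)^{n_i}\psi\Big)(0)=\sum_{|\nu|<k}\binom n\nu\Delta^\nu\psi(0)\qquad(n\in\Z^r).
\end{equation}
Negative $n_i$ are allowed, because the binomial series terminate when applied to $\psi$.

\begin{lemma}\label{lem:newton}
Let $M\subset\oh$ be a $\Z_p$-submodule, and let $\psi:\Z^r\to\pi\oh$ satisfy
\[
\Delta^\nu\psi(n)\in\pi^{|\nu|}\oh+M\qquad\text{for all $n\in\Z^r$ and $|\nu|\ge3$}.
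\]
Put $\gamma_\nu:=\Delta^\nu\psi(0)$ for $|\nu|\le2$. For $|\nu|\ge3$, let $\gamma_\nu\in\pi^{|\nu|}\oh$ be congruent to $\Delta^\nu\psi(0)$ modulo $M$. Then
\[
\Psi(z):=\sum_{\nu\in\N^r}\frac{\gamma_\nu}{\pi}\binom z\nu
\]
converges in $\oh\langle z\rangle$, and $\psi(n)\equiv\pi\Psi(n)\pmod M$ for all $n\in\Z^r$.
\end{lemma}

\begin{proof}
The polynomial $|\nu|!\binom z\nu$ has integer coefficients. The terms with $|\nu|\le2$ are thus integral, since $p$ is odd. The remaining terms are integral and tend to zero by \eqref{eq:val}. For $k\ge3$, formula \eqref{eq:newton} in the group $\oh/(\pi^k\oh+M)$ gives $\psi(n)-\pi\Psi(n)\in\pi^k\oh+M$. The intersection of these groups over all $k$ is $M$, because $M$ is closed in $\oh$.
\end{proof}

\subsection{A congruence modulo $\pi^2$}

Write $\tau_i:=\tau_{a_i}$ and $\nabla_i:=\nabla_{a_i}$. Let $B$ be the local ring of $\J_\oh$ at any point of $\J_{\ob}$, or let $B=S$. Since $a_i$ reduces to zero, $\tau_i$ is the identity on $\J_{\ob}$. So $\tau_i^*$ is an $\oh$-algebra automorphism of $B$ that is the identity modulo $\pi$. By $\oh$-linearity,
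\begin{equation}\label{eq:add}
(\tau_i^*-1)(\pi^kB)\subset\pi^{k+1}B\qquad(k\ge0).
\end{equation}
For $\alpha\in B^\times$ we have $\nabla_i\alpha=1+\alpha^{-1}(\tau_i^*-1)\alpha$. Hence
\begin{equation}\label{eq:mult}
\nabla_i(B^\times)\subset1+\pi B,\qquad\nabla_i(1+\pi^kB)\subset1+\pi^{k+1}B\qquad(k\ge1).
\end{equation}

Fix $l$, and drop it from the notation $L_l,s_l,\xi_l,v_l,\ell_l$. For $1\le i,j\le r$, Proposition \ref{prop:trivial}(3) provides a generator $\theta_{ij}$ of $\nabla_i\nabla_jL$ on all of $\J$. Put
\[
\Theta_{ij}:=\frac{\theta_{ij}}{\nabla_i\nabla_js}\in S^\times.
\]

\begin{proposition}\label{prop:key}
We have $\Theta_{ij}\in\oh^\times\cdot(1+\pi^2S)$.
\end{proposition}

\begin{proof}
Let $\J_2$ be the base change of $\J$ to $\oh/\pi^2\oh$. The $\tau_i$ act trivially on its underlying space. So a generator $s'$ of $L$ on an open subset of $\J_2$ yields an invertible function $\theta_{ij}/\nabla_i\nabla_js'$ on the same subset. Replacing $s'$ by $\alpha s'$ divides this function by $\nabla_i\nabla_j\alpha$, which equals $1$ on $\J_2$ by \eqref{eq:mult}. The functions therefore glue to an invertible function on $\J_2$, whose image in $S/\pi^2S$ is that of $\Theta_{ij}$. Every global function on an abelian scheme comes from the base, so this one lies in $(\oh/\pi^2\oh)^\times$.
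\end{proof}

\subsection{Proof of Theorem \ref{thm:interp}}

\begin{proof}
The function $n\mapsto\varphi_k(x_n)$ takes values in $\pi\oh$. Its $\nu$-th difference at $n$ is the value at $x_n$ of $(\tau^*-1)^\nu\varphi_k:=\prod_i(\tau_i^*-1)^{\nu_i}\varphi_k$, which lies in $\pi^{|\nu|}S$ by \eqref{eq:add}. Lemma \ref{lem:newton} with $M=0$ proves the claims for
\begin{equation}\label{eq:F}
F_k(z):=\frac1\pi\sum_{\nu}\big((\tau^*-1)^\nu\varphi_k\big)(x_0)\binom z\nu.
\end{equation}

Next, both $\theta_{ij}(x_n)$ and
\begin{equation}\label{eq:xi}
\xi(n+\ee_i+\ee_j)\otimes\xi(n+\ee_i)^{-1}\otimes\xi(n+\ee_j)^{-1}\otimes\xi(n)
\end{equation}
generate the $\oh_K$-module $x_n^*\nabla_i\nabla_jL$. Dividing both by $(\nabla_i\nabla_js)(x_n)$ gives
\begin{equation}\label{eq:second}
\frac{v(n+\ee_i+\ee_j)\,v(n)}{v(n+\ee_i)\,v(n+\ee_j)}\in\Theta_{ij}(x_n)\cdot\oh_K^\times.
\end{equation}
For each $\nu$ with $|\nu|\ge3$, fix a decomposition $\nu=\mu+\ee_i+\ee_j$ with $\mu\in\N^r$. Taking logarithms in \eqref{eq:second} and applying $\Delta^\mu$, we find
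\begin{equation}\label{eq:higher}
\Delta^\nu\ell(n)\equiv\log\big((\nabla^\mu\Theta_{ij})(x_n)\big)\pmod\Lambda.
\end{equation}
Since $\mu\ne0$, the operator $\nabla^\mu$ sends constants to $1$. Proposition \ref{prop:key} and \eqref{eq:mult} then show that $\nabla^\mu\Theta_{ij}\in1+\pi^{|\nu|}S$. So the right side of \eqref{eq:higher} lies in $\pi^{|\nu|}\oh$. Lemma \ref{lem:newton} with $M=\Lambda$ proves the claims for
\begin{equation}\label{eq:H}
H_l(z):=\frac1\pi\sum_{|\nu|\le2}\Delta^\nu\ell(0)\binom z\nu+\frac1\pi\sum_{|\nu|\ge3}\log\big((\nabla^\mu\Theta_{ij})(x_0)\big)\binom z\nu.
\end{equation}
This completes the proof.
\end{proof}

\section{Counting the rational points}\label{s:count}

\subsection{The bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q\in\UU(\oh_K)_u$, and write $j_b(Q)=x_n$. By Lemma \ref{lem:equations} and Theorem \ref{thm:interp}, we have $F_k(n)=0$ for $k<g$ and $\pi H_l(n)\in\Lambda$ for all $l$. By the definition of $\Lambda$, there is a $w\in\Z_p^{\delta(\rho-1)}$ with $G_l(n,w)=0$ for all $l$. Thus $(n,w)\in\Z_p^N$ is a zero of $I_{\UU,u}$. Distinct points $Q$ give distinct $n$, since $j_b$ is injective.

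Now take any $c$ distinct zeros of $I_{\UU,u}$ in $\Z_p^N$, and let $W$ be the image of the evaluation map $R/I_{\UU,u}\to\Z_p^c$. For each of these zeros, some product of linear polynomials is nonzero there and vanishes at the others. So $W$ is a free $\Z_p$-module of rank $c$. As $\overline A_{\UU,u}$ surjects onto $W/pW$, we get $c\le\dim_{\F_p}\overline A_{\UU,u}$.
\end{proof}

Combining this with \eqref{eq:cover} gives the global statement.

\begin{corollary}\label{cor:main}
If every $\overline A_{\UU,u}$ has finite dimension, then $C(K)$ is finite and
\[
|C(K)|\le\sum_{\UU}\ \sum_{u\in\UU(\ob)}\dim_{\F_p}\overline A_{\UU,u}.
\]
\end{corollary}

\subsection{The ideal modulo $p$}

By \eqref{eq:val}, the terms of \eqref{eq:F} and \eqref{eq:H} with $|\nu|\ge1+1/\eta$ vanish modulo $p$. Each of the finitely many other terms is given explicitly by values of $\varphi_k$, $v_l$ or $\Theta_{ij}$ at finitely many points, and these values are needed only to finite precision. Here $\Theta_{ij}$ matters only up to a constant factor. On each $J_{K_\fp}$ one may use any rational function with divisor $-(\tau_i^*-1)(\tau_j^*-1)\operatorname{div}(s_l)$. This computes $I_{\UU,u}$ modulo $p$ from the geometric data and from generators of $J(K)$ and $\oh_K^\times$, which are also the input in \cite{CLXY}. Theorem \ref{thm:intro} is proved.

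When $p$ is unramified in $K$, take $\pi=p$. Then $p^{k-1}/k!$ is divisible by $p$ for all $k\ge2$, and modulo $p$ the formulas become
\begin{align*}
F_k&\equiv\frac{\varphi_k(x_0)}p+\sum_{i=1}^r\frac{\varphi_k(x_0+a_i)-\varphi_k(x_0)}p\,z_i,\\
G_l&\equiv\sum_{|\nu|\le2}\frac{\Delta^\nu\ell_l(0)}p\binom z\nu+\sum_{k=1}^\delta\frac{\log\varepsilon_k}p\,w_{k,l}.
\end{align*}
They involve only the fundamental units and $\binom{r+2}2$ integral points of $\TT$, all taken modulo $p^2$.

\begin{remark}\label{rem:period}
Deciding whether $\TT(\oh_K)_t$ is empty is a finite computation as well. One first checks in the finite group $\J(\ob)$ whether some $x_0\in\J(\oh_K)$ reduces to $j_b(u)$. Section \ref{s:interp} applies to any such $x_0$. The point $x_n$ lifts to $\TT(\oh_K)_t$ exactly when every $v_l(n)$ has trivial class in the quotient of $\ob^\times$ by the image of $\oh_K^\times$. This class has constant second differences, by \eqref{eq:second} and Proposition \ref{prop:key}. By \eqref{eq:newton}, it depends only on $n$ modulo $2|\ob^\times|$.
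\end{remark}

\section{Comparison with the parametrization of $\Y_t$}\label{s:compare}

Let $\Y_t$ be the closure of $\TT(\oh_K)_t$ in $\TT(\oh)_t$. The ideals of \cite{CLXY} are defined through a parametrization $\kappa$ of $\Y_t$. We recall the definition, and show that Section \ref{s:interp} yields both the parametrization and the equality of ideals. The biextension appears here only because it is part of that definition.

\subsection{The definition of $\kappa$}

By \cite[VIII, Th\'eor\`eme 7.1]{SGA7}, the Poincar\'e biextension extends uniquely to a biextension of $(\J,\Jo)$ by $\G_m$. Its line bundle is trivial on $\J\times0$, so we may identify it with $\PP$. The biextension structure consists of isomorphisms that realize the biadditivity in Lemma \ref{lem:poincare} and commute with base change. Its axioms say that the result of a bilinear expansion does not depend on the order of the steps.

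For a fixed $l$, put $a_0:=x_0$, $y_0:=h\beta_l(x_0)$ and $y_j:=hmf_l(a_j)$ for $1\le j\le r$. Choose generators $P_{ij}$ of $(a_i,y_j)^*\PP$ for $0\le i,j\le r$, where $P_{00}$ is the $l$-th component of $\tilde t$. They exist because each $y_j$ is divisible by $h$ in $\Jo(\oh_K)$. With $n_0:=1$, bilinear expansion makes
\[
D_l(n):=\bigotimes_{0\le i,j\le r}P_{ij}^{\otimes n_in_j}
\]
a generator of $x_n^*L_l$. For $(n,w)\in\Z^N$, put
\[
E(n,w):=\Big(\prod_k\varepsilon_k^{w_{k,l}}\cdot D_l(n)\Big)_l\in\TT(\oh_K).
\]
Let $E'(n,w)$ be the unique point of $\TT(\oh)_t$ that differs from $E(n,w)$ by roots of unity in $\oh$ of order prime to $p$. These are the maps $D$, $E$ and $E'$ of \cite[\S 5.1]{CLXY}, and $\kappa$ denotes the continuous extension of $E'$ to $\Z_p^N$.

The \emph{ring of functions} of a residue disk consists of the convergent power series over $\oh$ in local parameters divided by $\pi$. It does not depend on the parameters. Let $I'\subset R$ be generated by the $\Z_p$-coordinates of the pull-backs under $\kappa$ of the functions on $\TT(\oh)_t$ that restrict to zero on $\UU(\oh)_u$. This is the ideal of \cite[Definition 6.1]{CLXY}.

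\subsection{Equality of the ideals}

\begin{proposition}\label{prop:compare}\hfill
\begin{enumerate}
\item The extension $\kappa$ exists, is given by integral convergent power series, and has image $\Y_t$.
\item If $\xi_l=D_l$ for all $l$, then $I_{\UU,u}=I'$. For arbitrary $\xi_l$, an automorphism of $R$ carries $I'$ to $I_{\UU,u}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\xi_l=D_l$. For $1\le i,j\le r$, expand the four factors of $\nabla_i\nabla_jL_l$ bilinearly and cancel. This identifies $\nabla_i\nabla_jL_l$ with the pull-back to $\J$ of $(a_i,y_j)^*\PP\otimes(a_j,y_i)^*\PP$. Any two choices of $\theta_{ij}$ differ by a constant, which does not affect \eqref{eq:H}. So we may let $\theta_{ij}$ correspond to $P_{ij}\otimes P_{ji}$. At $x_n$, the same expansion sends \eqref{eq:xi} to $P_{ij}\otimes P_{ji}$, as one sees by applying $\Delta_i\Delta_j$ to the exponents in $D_l(n)$. Hence the global unit in \eqref{eq:second} is $1$, and \eqref{eq:higher} is an equality. Lemma \ref{lem:newton} now applies with $M=0$, and gives $\ell_l(n)=\pi H_l(n)$.

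Let $\lambda_l$ be the $l$-th fiber coordinate on $\TT$ relative to $s_l$. Then $\varphi_k/\pi$ and $(\lambda_l-1)/\pi$ are coordinates on $\TT(\oh)_t$. At $E'(n,w)$ we have $\lambda_l\in1+\pi\oh$ and $\log\lambda_l=\pi G_l(n,w)$. So the coordinates of $E'$ are the values of the series
\begin{equation}\label{eq:kappa}
F_k\qquad\text{and}\qquad\frac{\exp(\pi G_l)-1}\pi=G_l\cdot\Big(1+\sum_{k\ge2}\frac{\pi^{k-1}}{k!}G_l^{k-1}\Big).
\end{equation}
By \eqref{eq:val}, the last factor converges in $\oh\otimes R$ and is congruent to $1$ modulo $\pi$, so it is a unit. The series \eqref{eq:kappa} define $\kappa$.

The image of $\kappa$ is compact. Any point of $\TT(\oh_K)_t$ differs from some $E(n,w)$ by roots of unity of $K$, so it equals $E'(n,w)$. Hence the image contains $\Y_t$. Conversely, put $q:=2|\ob^\times|$. The reduction of $v_l$ in $\ob^\times$ equals $1$ at $n=0$, and it has constant second differences by Proposition \ref{prop:key}. By \eqref{eq:newton} it equals $1$ on $q\Z^r$. So $\kappa=E$ on $q\Z^N$, and $\kappa$ maps this dense subset of $\Z_p^N$ into $\TT(\oh_K)_t$. This proves (1).

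On the curve, $\varphi_g/\pi$ restricts to a coordinate of $\UU(\oh)_u$, and all the other coordinates restrict to zero. These others therefore generate the kernel of restriction. By \eqref{eq:kappa}, their pull-backs generate the ideal $(F_1,\dots,F_{g-1},G_1,\dots,G_{\rho-1})$ of $\oh\otimes R$. Both $I'$ and $I_{\UU,u}$ are the smallest ideal $I\subset R$ for which $\oh\otimes I$ contains this ideal, so they are equal.

Finally, another choice of $\xi_l$ changes each $\ell_l(n)$ by an integer combination of the $\log\varepsilon_k$, and it affects only the first sum in \eqref{eq:H}. Its effect on $G_l$ is thus a substitution $w_{k,l}\mapsto w_{k,l}+q_{k,l}(z)$ with $q_{k,l}\in\Z_p[z]$. This is an automorphism of $R$, and it fixes the $F_k$.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{The Chabauty condition}
The proof does not use \eqref{eq:cc}. As in \cite{CLXY}, that inequality says that there are at least as many equations as variables. By Krull's height theorem, it must hold if some $\overline A_{\UU,u}$ is nonzero and of finite dimension.

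\subsection{The contribution of the units}
Like the original argument, this one does not produce a prime $p$ for which all $\overline A_{\UU,u}$ are finite; see \cite[\S 7]{CLXY} for that question. Definition \ref{def:ideal} does make one obstruction visible, because the variables $w$ enter linearly with constant coefficients. Suppose that $\rho\ge2$ and that the elements $\pi^{-1}\log\varepsilon_k$ are linearly dependent over $\F_p$ in $\oh/p\oh$. After a linear change of the $w_{k,1}$, one variable is then absent from all the equations modulo $p$. So for such a prime every $\overline A_{\UU,u}$ is either zero or of infinite dimension.

\end{document}
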